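\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{axiom}[subsubsection]{Axiom}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\AA}{\mathbf A}
\newcommand{\BB}{\mathbf B}
\newcommand{\GG}{\mathbf G}
\newcommand{\HH}{\mathbf H}
\newcommand{\OO}{\mathbf O}
\newcommand{\PP}{\mathbf P}
\newcommand{\UU}{\mathbf U}
\newcommand{\XX}{\mathbf X}
\newcommand{\YY}{\mathbf Y}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\oo}{\mathfrak o}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cS}{\mathcal S}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}
\setcounter{tocdepth}{1}
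\title{Spherical functions on spherical varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spherical varieties, spherical functions, Casselman--Shalika formula}
\subjclass[2020]{22E50 (Primary); 43A90, 14M27 (Secondary)}

\begin{abstract}
Let $\XX$ be a homogeneous spherical variety of a split reductive group over a $p$-adic field. A theorem of Sakellaridis gives bases for the generic eigenspaces of the unramified Hecke algebra on $X$, as sums over the little Weyl group with coefficients read off from the Borel orbits. We give a short proof, allowing as he does several open orbits, reflections of type $N$ and Whittaker-type twists. Integrals over Borel orbits are treated as formal Laurent series, so they need no analytic continuation, and the functional equations of types $T$ and $N$ all come from one integral over a quadratic order. No earlier result on the harmonic analysis of $X$ is used.
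\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
Let $k$ be a $p$-adic field with ring of integers $\oo$, let $\GG$ be a split connected reductive group over $\oo$, and let $\XX=\HH\backslash\GG$ be a quasi-affine spherical variety. We write $G,X,\dots$ for sets of $k$-points, $K$ for $\GG(\oo)$, and $V$ for the space of smooth vectors in $C^\infty(X)$. We also allow the \emph{twisted case}. There $\HH=\mathbf M\ltimes\UU_P$ contains the unipotent radical of a parabolic, $\ell:\UU_P\to\mathbb G_a$ is an $\mathbf M$-invariant homomorphism, extended trivially to $\mathbf M$, and functions are replaced by sections of the line bundle $\mathcal L_\Psi$ defined by $\Psi=\psi\circ\ell$.

The characters of the Hecke algebra $\mathcal H(G,K)$ are the points $\eta$ of $A^*/W$, where $A^*$ is the dual torus and $W$ the Weyl group. The problem is to describe the eigenspaces $V^K_\eta$. For a group the answer is Macdonald's formula \cite{Ma,Ca}, and for the Whittaker model it is that of Casselman and Shalika \cite{CS}. After many further cases, among them \cite{HS,KMS,Of}, Sakellaridis found the general answer \cite{Sa13}, building on \cite{Sa08}. His formula is still the starting point for work on unramified distinction, such as \cite{Boi}. Our purpose is to prove it more simply.

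\subsection{The general formula}
Fix a Borel subgroup $\BB=\AA\UU$, with modular character $\delta$ and open orbit $\mathring\XX$. A base point identifies $\mathring\XX/\UU$ with a quotient torus $\AA_X$ of $\AA$, which we also regard as the $\AA$-orbit of that point. The $K$-orbits are represented in a semigroup $A_X^+\subset A_X$.

For $\chi\in A^*$, let $M(\chi)$ be the space of functions $\mu$ on $A_X$ such that
$$\mu(xa)=\chi\delta^{-\frac12}(a)\,\mu(x),\qquad a\in A.$$
The set $\Sigma$ of those $\chi$ with $M(\chi)\neq0$ is the translate by $\delta^{\frac12}$ of the image of the dual torus $A_X^*$. It is stable under the little Weyl group $W_X\subset W$. For $\chi\in\Sigma$, the space $M(\chi)$ has a basis of characters of $A_X$, and its dimension is the number of $B$-orbits on $\mathring X$.

\begin{theorem}[Sakellaridis]\label{main}
Under the assumptions of \S\ref{ssnotation}:
\begin{enumerate}
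\item There are linear maps $\sigma_w:M(\chi)\to M({}^w\chi)$ for $w\in W_X$, rational in $\chi\in\Sigma$, with $\sigma_1=1$ and $\sigma_{ww'}=\sigma_w\sigma_{w'}$, such that for $\chi$ in a dense open subset of $\Sigma$ and $\mu\in M(\chi)$ the formula
\begin{equation}\label{formula}
\Omega_\mu(x)=\sum_{w\in W_X}(\sigma_w\mu)(x),\qquad x\in A_X^+,
\end{equation}
defines a Hecke eigenfunction with Satake parameter $\chi$. The map $\sigma_w$ is the composite, along any reduced word for $w$ in $W$, of the explicit maps of Theorem \ref{fe}.
\item For $\eta$ in a dense open subset of the image of $\Sigma$, let $\chi_1,\dots,\chi_g$ represent the $W_X$-orbits in $\Sigma$ above $\eta$. Then $\mu\mapsto\Omega_\mu$ is an isomorphism $\bigoplus_iM(\chi_i)\to V^K_\eta$.
\item For $\eta$ outside the image of $\Sigma$ we have $V^K_\eta=0$.
\end{enumerate}
\end{theorem}

This comprises Theorems 1.2.1, 4.2.2 and 5.2.1 of \cite{Sa13}, and the description of the support which is quoted there from \cite{Sa08}. The dictionary is in \S\ref{sscompare}. When there is one open $B$-orbit, $\sigma_w$ is given by a scalar $B_w$, and the eigenfunction with parameter $\delta_{(X)}^{1/2}\chi$ takes the form
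$$\delta_{P(X)}^{-\frac12}(x)\sum_{w\in W_X}B_w(\chi)\,{}^w\chi(x).$$
The variant with $L$-values and the applications in \cite{Sa13} are derived from this theorem under further hypotheses. We do not revisit them.

\subsection{The method}
We keep the plan of \cite{Sa13}. Averaging over $K$ is written as a sum of intertwining operators, as in \cite{Ca,CS}, and these operators move eigenmeasures between Borel orbits according to Knop's action, as was discovered in \cite{Sa08}. Hironaka \cite{Hi} has a formula of the same shape under stronger hypotheses, with coefficients determined by functional equations. Particular models are treated through the Iwahori--Hecke algebra in \cite{HKP,BBF}.

To carry out the plan, \cite{Sa13} imports from \cite{Sa08} the rational continuation of integrals over Borel orbits, the existence of functional equations and the multiplicity formula. It then normalizes measures compatibly on all orbits of maximal rank by a result of Brion, passes to the Schwartz space of Braverman and Kazhdan, and computes Fourier transforms case by case. We replace these steps by two observations.

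First, $\UU$-orbits on $\XX$ are closed. So when a family of eigenmeasures is expanded in its parameter, each coefficient is a locally finite measure on all of $X$. We work with the resulting formal series modulo torsion, and never ask where it converges. Identities extend across the boundary of an orbit by dominated convergence, and rationality comes out as a consequence.

Second, in types $T$ and $N$ the Radon--Nikodym derivative of an eigenmeasure under $\SL_2$ is a character of a quadratic algebra. The functional equation can therefore be computed at each point, by integrating that character over an order. One computation covers both types, all conductors and all residue characteristics.

The tools are old. The summation of formal series is borrowed from the theory of lattice points in cones, where it is due to Brion, Ishida, Lawrence and Khovanskii--Pukhlikov; see \cite{BHS}. The use of a universal character follows Bernstein; see \cite{HKP}. Integration over $U$-orbits is the Radon transform of \cite[\S5.4]{SV}, and our integrals in rank one are variants of the beta integral of \cite{GGP}. We quote the geometry of Borel orbits and standard facts on the principal series of $G$, stating them where they are used.

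\subsection{Assumptions and notation}\label{ssnotation}
Let $\pp=(\varpi)$ be the maximal ideal of $\oo$ and $q=|\oo/\pp|$. The character $\psi$ has conductor $\oo$, and both $\oo$ and $K$ have volume one. Let $A_0=\AA(\oo)$, $B_0=\BB(\oo)$, and let $J\supset B_0$ be the Iwahori subgroup. Averaging over $J$ or $K$ is written $e_J$ or $e_K$. The normalized principal series is $I(\chi)$. We put
$$e^{\check\alpha}(\chi)=\chi(\check\alpha(\varpi)),\qquad c(z)=\frac{1-q^{-1}z}{1-z}.$$

Let $\PP(\XX)$ be the stabilizer of $\mathring\XX$, and factor $\delta=\delta_{(X)}\delta_{P(X)}$ according to its Levi decomposition. The torus $\AA$ is chosen so that $\mathring\XX\simeq\AA_X\times\UU_{P(X)}$ \cite{BLV}. As in \cite{Sa13}, we assume that $X$ has a $G$-eigenmeasure, with positive character $\nu$, and that $\mathring X$ has a $B$-invariant measure. Comparing the latter with the product of Haar measures shows that $\delta_{P(X)}$ factors through $A_X$.

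Let $\Lambda_X$ be the coweight lattice of $\AA_X$, and $\val:A_X\to\Lambda_X$ the valuation map. Then $A_X^+$ is the preimage of the cone of invariant valuations. This cone has non-empty interior and contains the images of the antidominant coweights. In the twisted case, the cone and $W_X$ are those of the $\mathbb G_a$-torsor $\ker\ell\backslash\GG\to\XX$. We assume the following, which are implied by Axioms 2.4.1 and 2.4.2 of \cite{Sa13}, with the twisted reading made explicit.

\begin{axiom}\label{axK}
An element of $V^K$ is determined by its restriction to $A_X^+$.
\end{axiom}

\begin{axiom}\label{axJ}
For $x\in A_X^+$ we have $xJ=xB_0$. In the twisted case this orbit carries a non-zero $J$-invariant section.
\end{axiom}

The integrality axiom of \cite{Sa13} plays a role only in the dictionary of \S\ref{sscompare}.

\section{Orbits and eigenmeasures}

\subsection{Knop's action}
For a $\BB$-orbit $\YY$, let $\mathcal X(\YY)$ be the group of weights of its eigenfunctions. The rank of this group is the \emph{rank} of $\YY$; it is largest for $\mathring\XX$. The quotient $\YY/\UU$ is a torsor under the torus $\AA_Y$ with character group $\mathcal X(\YY)$.

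Call $\YY$ \emph{admissible} if $\ell$, transported to the stabilizer of $y\in\YY$, vanishes on $\BB_y$. This is automatic in the untwisted case. Over an admissible orbit the $\mathbb G_a$-torsor has a $\BB$-equivariant section, which we use to trivialize $\mathcal L_\Psi$. Let $\mathfrak B$ be the set of admissible orbits of maximal rank. It contains $\mathring\XX$.

Let $\alpha$ be a simple root and $\OO$ an orbit of the parabolic $\PP_\alpha$. For $y\in\OO$, the $\BB$-orbits in $\OO$ correspond to the orbits of $(\PP_\alpha)_y$ on $\PP_\alpha/\BB=\mathbb P^1$. The complement $D_y\subset\mathbb P^1$ of the open orbit is empty (type $G$), one point (type $U$), two fixed points (type $T$), or two points which are exchanged (type $N$).

Suppose that the open $\BB$-orbit of $\OO$ is admissible. Then $\ell$ factors through the image of $(\PP_\alpha)_y$ in $\operatorname{PGL}_2$. If it is trivial there, $\mathcal L_\Psi$ has a $P_\alpha$-invariant trivialization over $O$. If not, $D_y$ is one point and the closed orbit is inadmissible. This case is called type $(U,\psi)$ and is excluded from type $U$.

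The following is proved in \cite{Kn}. In the twisted case one applies Knop's results to the torsor, as explained in \cite[\S5.5]{Sa08}.

\begin{theorem}[Knop]\label{Knop}
In type $U$ the two orbits have the same rank, and in types $T$ and $N$ the closed orbits have smaller rank than the open one. There is a transitive action of $W$ on $\mathfrak B$ in which $w_\alpha$ exchanges the two orbits in type $U$ and fixes the open orbit in the other types. It satisfies $\mathcal X({}^w\YY)={}^w\mathcal X(\YY)$. The stabilizer of $\mathring\XX$ is $W_X\ltimes W_{P(X)}$, where $W_{P(X)}$ is generated by the simple reflections of type $G$ for $\mathring\XX$, and each $w\in W_X$ has minimal length in $wW_{P(X)}$.
\end{theorem}

In particular $W_X$ preserves $\mathcal X(\mathring\XX)$ and fixes $\delta_{(X)}$, so it preserves $\Sigma$.

\subsection{Eigenmeasures}
Let $\cS$ be the space of compactly supported smooth measures on $X$ with values in $\mathcal L_\Psi^{-1}$. Its smooth dual is $V$. By Axiom \ref{axJ}, for each $x\in A_X^+$ there is $\phi_x\in\cS^J$, supported on $xB_0$, such that
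\begin{equation}\label{phix}
\langle f,\phi_x\rangle=f(x)\quad\text{for every $B_0$-invariant $f$.}
\end{equation}
By Axiom \ref{axK}, the vectors $e_K\phi_x$ span $\cS^K$.

Dividing by the $G$-eigenmeasure, we regard elements of $\cS$ as sections of $\mathcal L_\Psi^{-1}\otimes\nu$. For a locally closed $Y\subset X$, let $\cS(Y)$ be the space of compactly supported smooth sections over $Y$. The group acts on functionals by $(g\mu)(\phi)=\mu(g^{-1}\phi)$. We say that $\mu$ has \emph{weight} $\chi$ if $b\mu=\chi\delta^{-\frac12}(b)\mu$ for $b\in B$. For such a functional on $\cS$,
$$S_\mu\phi(g)=\mu(g\phi)$$
defines a $G$-morphism $S_\mu:\cS\to I(\chi^{-1})$, and every such morphism arises in this way.

For a $\BB$-orbit $\YY$, let $M_Y(\chi)$ be the space of functionals of weight $\chi$ on $\cS(Y)$. Thus $M_{\mathring X}(\chi)=M(\chi)$. Suppose that $\YY$ is admissible and has a $k$-point $y$, and let $\pi:\YY\to\AA_Y$ be the projection based at $y$. Characters of $\BB_y$ extend to $\BB$, so $\YY$ has a $\BB$-eigenform $\omega$ of top degree. An element of $M_Y(\chi)$, divided by $|\omega|$, is a function on $A_Y$ which transforms by a character under the image of $A$. That image has finite index. Hence $M_Y(\chi)$ is spanned by the \emph{pure} measures which it contains, namely those of the form
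$$\mu=(\xi\circ\pi)\,|\omega|,\qquad \xi\text{ a character of }A_Y.$$

\subsection{Formal integration}\label{ssformal}
Let $R=\CC[\Lambda_X]=\CC[A_X^*]$, with fraction field $F$. The character
$$\chi_0=\delta^{\frac12}e^{\val}:A\to R^\times$$
specializes at the points of $A_X^*$ to the elements of $\Sigma$. For its $W$-translates we take the spaces $M_Y$ with coefficients in $F$.

\begin{lemma}\label{small}
Let $\ZZ\notin\mathfrak B$ be a $\BB$-orbit and $\chi={}^w\chi_0$. Some non-zero $p\in R$ annihilates every functional of weight $\chi$ on $\cS(Z)$, with values in any $R$-module.
\end{lemma}

\begin{proof}
The set $Z$ is a finite union of relatively open orbits $yB$. By Frobenius reciprocity, a functional of weight $\chi$ on $\cS(yB)$ is annihilated by $\chi(b)-\varepsilon(b)$ for all $b\in B_y$. Here $\varepsilon$ is a complex character, equal up to a positive one to the action on the fibre of $\mathcal L_\Psi$. If $\ZZ$ is inadmissible, $\varepsilon$ is non-trivial on $U_y$, where $\chi$ is trivial. If $\ZZ$ has smaller rank, the image of $\BB_y$ in $\AA$ has larger dimension than $\ker(\AA\to\AA_X)$, so some $\chi(b)$ is not a constant.
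\end{proof}

Let $\hat R$ be the $R$-module of all formal sums $\sum_{\lambda\in\Lambda_X}a_\lambda e^\lambda$, and put $\hat F=\hat R\otimes_RF$. Localization is exact, so $F\subset\hat F$. If $z$ is a non-constant monomial, then $\sum_{j\ge0}z^j=(1-z)^{-1}$ in $\hat F$.

Let $\YY={}^w\mathring\XX$ and $\chi={}^w\chi_0$. By Theorem \ref{Knop}, $w$ identifies the coweight lattice of $\AA_Y$ with $\Lambda_X$. For a pure $\mu\in M_Y(\chi)$, the character $\xi$ is then a complex character times $e^{\val}$. So
$$\mu=\sum_{\lambda}e^\lambda\mu_\lambda,$$
where $\mu_\lambda$ is a smooth complex measure on the set $\{\val\circ\,\pi=\lambda\}$. This set is a finite union of $A_0U$-orbits. It is closed in $X$, because $A_0$ is compact and unipotent orbits on a quasi-affine variety are closed \cite[4.10]{Bor}. Hence $\mu_\lambda$ is finite on compact subsets of $X$, and
$$\mu(\phi)=\sum_\lambda\mu_\lambda(\phi)\,e^\lambda\in\hat R$$
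is defined for \emph{every} $\phi\in\cS$. It is a functional of weight $\chi$.

By $F$-linearity, every $\mu\in M_Y(\chi)$ now gives a morphism
$$S_\mu:\cS\to I(\chi^{-1})\otimes\hat F.$$
It determines $\mu$, as one sees by taking $\phi$ whose restriction to $\overline Y$ lies in $\cS(Y)$.

\section{Intertwining operators}

\subsection{Standard facts}\label{ssstandard}
For a simple root $\alpha$, let $u(t)$, $u^-(t)$ and $\dot s$ be the images of
$\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$
under the corresponding map $\SL_2\to\GG$. Write $s=w_\alpha$ and $z=e^{\check\alpha}(\chi)$. The operator $T_\alpha:I(\chi^{-1})\to I({}^s\chi^{-1})$ is the continuation of $\int_kf(\dot su(t)g)\,dt$.

If $f$ is fixed by $u^-(\pp^r)$, with $r\ge1$, then
\begin{equation}\label{tail}
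f(\dot su(t))=z^{\val t}|t|^{-1}f(1)\quad\text{for }|t|\ge q^r.
\end{equation}
Summing the geometric series gives $(1-z^{-1})T_\alpha f(1)=(\tau_rf)(1)$, where $\tau_r$ is the compactly supported operator
\begin{equation}\label{tau}
\tau_r=(1-z^{-1})\int_{|t|<q^r}\dot su(t)\,dt+(1-q^{-1})z^{-r}.
\end{equation}

We use the following facts from \cite[\S3]{Ca}; see also \cite[\S1]{HKP}. The composite of the $T_\alpha$ along a reduced word for $w$ is the standard operator $T_w$, given by an integral over the corresponding Bruhat cell. We have $T_\alpha^2=c(z)c(z^{-1})$. Finally, $T_\alpha$ multiplies the normalized spherical vector by $c(z^{-1})$, so that $\int_KT_\alpha f=c(z^{-1})\int_Kf$.

After clearing denominators, these statements and the equivariance of $(1-z^{-1})T_\alpha$ are polynomial identities in $\chi$. They therefore hold for $R^\times$-valued $\chi$, and for functions with values in any $R$-module.

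Let $T_w^0$ be the composite of the normalized operators $T^0_\alpha=c(z)^{-1}T_\alpha$. These satisfy the braid relations and have square one, so $T^0_{ww'}=T^0_wT^0_{w'}$ as rational functions of $\chi$. Call $\chi$ \emph{good} if $e^{\check\alpha}(\chi)\neq1,q$ for all $\alpha>0$. Every $T_w^0$ is regular at a good character. The character $\delta^{\frac12}$ is good, and hence so is $\chi_0$.

\subsection{The average over $K$}
Put $C(\chi)=\prod_{\alpha>0}c(e^{\check\alpha}(\chi))$ and $Q=\operatorname{Vol}(Jw_lJ)^{-1}$, where $w_l$ is the longest element. The next identity is the one behind Casselman's proof of Macdonald's formula.

\begin{lemma}\label{average}
If $\chi$ is good and $f\in I(\chi^{-1})^J$, then
$$\frac{Q}{C(\chi)}\int_Kf=\sum_{w\in W}T^0_wf(1).$$
\end{lemma}

\begin{proof}
It suffices to treat generic $\chi\in A^*$. Neither side changes when $(\chi,f)$ is replaced by $({}^s\chi,T_\alpha^0f)$. Let $f_\chi$ be the vector whose restriction to $K$ is $1_{Jw_lJ}$. It is supported in the open cell, so $T_w^0f_\chi(1)$ is $C(\chi)^{-1}$ for $w=w_l$ and zero otherwise. Thus the identity holds for $f_\chi$, and therefore for the $|W|$ vectors $T^0_{w^{-1}}f_{{}^w\chi}$. Up to order and scalars, these vectors are dual to the functionals $T^0_w(\cdot)(1)$. So they span $I(\chi^{-1})^J$, which has dimension $|W|$.
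\end{proof}

\section{Functional equations}

\subsection{Reduction to rank one}\label{ssred}
Fix $\YY={}^w\mathring\XX$, $\chi={}^w\chi_0$ and a simple root $\alpha$. Put $\OO=\YY\PP_\alpha$, and keep the notation $s,z$ of \S\ref{ssstandard}. The definitions which follow apply equally to complex $\chi$.

In type $U$, let $\ZZ$ and $\ZZ'$ be the closed and the open orbit of $\OO$. Since $D_y$ is a single point, $(y,t)\mapsto y\dot su(t)$ is an isomorphism $\ZZ\times\mathbb G_a\to\ZZ'$. For a measure $\mu$ on $Z$, let $\mu^\uparrow$ be the image of $\mu\otimes dt$. If $\mu=(\xi\circ\pi)|\omega|$, then $\mu^\uparrow=({}^s\xi\circ\pi)|\omega\wedge dt|$, with the base point moved by $\dot s$. As $\mathcal X(\ZZ')={}^s\mathcal X(\ZZ)$, we obtain an isomorphism
\begin{equation}\label{up}
M_Z(\chi)\xrightarrow{\ \sim\ }M_{Z'}({}^s\chi),\qquad\mu\mapsto\mu^\uparrow.
\end{equation}

In the other types $\YY$ is open in $\OO$. Let $\mu=(\xi\circ\pi)|\omega|$ have weight $\chi$. For $y\in Y$ and $g\in\SL_2(k)$ with $yg\in Y$, let $\kappa_y(g)$ be the density of $g\mu$ with respect to $\mu$ at $y$. Because $\mu$ is a $B$-eigenmeasure, $\kappa_y(g)$ depends only on the first column $v=(v_1,v_2)$ of $g$, and
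\begin{equation}\label{homog}
\kappa_y(av)=z^{\val a}|a|^{-1}\kappa_y(v),\qquad\kappa_y(1,0)=1.
\end{equation}

Write the points of $D_y$ as $(t_i:1)$ with $t_i\in\bar k$, and let $\ord_i$ be the order of vanishing along the corresponding divisor of $\OO$. If $f$ is an eigenfunction on $\YY$, then $f(yg)/f(y)$ is a homogeneous rational function of $v$. It equals $1$ at $(1,0)$ and has no zeros or poles outside $D_y$. Hence
$$f(yg)/f(y)=\prod_i(v_1-t_iv_2)^{\ord_if}.$$
The same holds with $\omega$ in place of $f$. Let $\check v_i$ be the coweight of $\AA_Y$ defined by $\ord_i$, and put $\eta_i=(\xi\circ\check v_i)\,|\cdot|^{\ord_i\omega}$. We can now read off $\kappa_y$.

\emph{Type $G$.} Here $\kappa_y=1$, so $z=q^{-1}$.

\emph{Type $(U,\psi)$.} The trivialization of $\mathcal L_\Psi$ contributes a further factor $\psi\circ\rho$, where $\rho$ is a regular function on $\mathbb P^1\smallsetminus\{t_1\}$ which vanishes at $\infty$. The unipotent elements of $(\PP_\alpha)_y$ translate the coordinate $1/(t-t_1)$, and they change $\rho$ by the non-zero homomorphism $\pm\ell$. So for some $d\in k^\times$,
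$$\kappa_y(t,1)=z^{\val(t-t_1)}\,|t-t_1|^{-1}\,\psi\!\left(\frac{d}{t-t_1}\right).$$
We put $n(y)=\val d$.

\emph{Types $T$ and $N$.} Let $E=k[t]/\big((t-t_1)(t-t_2)\big)$, and let $\theta\in E$ be the class of $t$. Then
$$\kappa_y(v)=\vartheta(v_1-\theta v_2)$$
for a character $\vartheta$ of $E^\times$. Indeed, if $t_i\in k$ we take $\vartheta=\eta_1\otimes\eta_2$. Otherwise the $t_i$ are Galois conjugate, so $\eta_1=\eta_2$, and we take $\vartheta=\eta_1\circ N_{E/k}$.

Write the maximal order as $\oo_E=\oo+\oo\theta_0$, and define $n(y)$ by $\theta\in k+\varpi^{n(y)}\oo^\times\theta_0$. By \eqref{homog}, $\vartheta$ is trivial on $\oo^\times$. Let $m\ge0$ be least such that it is trivial on $(\oo+\pp^m\oo_E)^\times$. If $m>0$, put $\gamma=1$. If $m=0$, let the one or two field factors of $E$ have uniformizers $\varpi_i$ and residue fields of order $q_i$, and put
$$z_i=q_i^{-1}\vartheta(\varpi_i),\qquad\gamma=\prod_i\frac{1-q_i^{-1}z_i^{-1}}{1-z_i}.$$
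The divisors have smaller rank than $\YY$, so $\check v_i\neq0$. For $\chi={}^w\chi_0$ the $z_i$ are therefore non-constant monomials.

Replacing $y$ by $yb$, with $b\in B$, makes an affine substitution of slope $\alpha(b)$ in $t$. So $m$ and $\gamma$ are constant on each $B$-orbit in $Y$, while $n(yb)=n(y)-\val\alpha(b)$. Multiplication by $z^{n(y)}$ thus changes the weight $\chi$ into ${}^s\chi$.

\subsection{The result}

\begin{theorem}\label{fe}
Assume $z\neq q$. Define a linear map $\sigma_\alpha:M_Y(\chi)\to M_{{}^sY}({}^s\chi)$ on pure measures by
$$\sigma_\alpha\mu=\begin{cases}
0&\text{in type }G,\\
c(z)^{-1}\mu^\uparrow&\text{in type $U$, if $\YY$ is closed in $\OO$},\\
c(z^{-1})\,\mu^\downarrow&\text{in type $U$, if $\YY$ is open in $\OO$},\\
-z^{1+n(y)}\mu&\text{in type }(U,\psi),\\
-z^{1+n(y)-m}\gamma\,\mu&\text{in types $T$ and $N$},
\end{cases}$$
where $\downarrow$ is the inverse of $\uparrow$. Then $T^0_\alpha S_\mu=S_{\sigma_\alpha\mu}$.
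\end{theorem}

Both sides are $G$-morphisms, so it suffices to compare their values at $1$. That is, for $\mu$ pure and $\phi\in\cS$ fixed by $u^-(\pp^r)$, we must show that
\begin{equation}\label{goal}
\mu(\tau_r\phi)=(1-z^{-1})\,c(z)\,(\sigma_\alpha\mu)(\phi)\quad\text{in }\hat F.
\end{equation}

\subsection{Case $U$}
Let $\YY$ be closed in $\OO$. The coefficients of $\mu^\uparrow$ are the measures $(\mu_\lambda)^\uparrow$, and they are locally finite on $X$ by \S\ref{ssformal}. By Fubini's theorem,
$$\mu^\uparrow(\phi)=\int_k\mu(\dot su(t)\phi)\,dt,$$
with each coefficient converging absolutely. By \eqref{tail}, the range $|t|\ge q^r$ contributes $\sum_{j\ge r}(1-q^{-1})z^{-j}\mu(\phi)$. Multiplication by $1-z^{-1}$ commutes with coefficientwise limits and makes this sum telescope. This gives \eqref{goal}, that is, $T_\alpha S_\mu=S_{\mu^\uparrow}$.

If $\YY$ is open in $\OO$, then $T_\alpha S_\mu=T_\alpha^2S_{\mu^\downarrow}=c(z)c(z^{-1})S_{\mu^\downarrow}$, as required.

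\subsection{The other cases: the computation at a point}
In the remaining types, write $\sigma_\alpha\mu=\beta(y)\mu$. The first column of $(\dot su(t))^{-1}$ is $(t,-1)$. So the density of $\mu\circ\tau_r$ with respect to $\mu$ is $1-z^{-1}$ times
\begin{equation}\label{beta}
\int_{|t|<q^r}\kappa_y(t,1)\,dt+\frac{(1-q^{-1})z^{-r}}{1-z^{-1}}.
\end{equation}
Near a point $t_i\in k$ we integrate over the shells $|t-t_i|=q^{-j}$. For large $j$ their contributions either vanish or form a geometric series of ratio $z_i$, which we sum.

\begin{lemma}\label{point}
For $r$ large, locally uniformly in $y\in Y$, the expression \eqref{beta} equals $c(z)\beta(y)$.
\end{lemma}

\begin{proof}
By \eqref{homog} and local constancy, $\kappa_y(t,1)=z^{\val t}|t|^{-1}$ for large $|t|$, locally uniformly in $y$. So \eqref{beta} is the integral of $\kappa_y(t,1)$ over $k$, with the geometric series at $\infty$ summed as well. Affine substitutions permute the shells, and are therefore allowed. Note that
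\begin{equation}\label{outer}
\int_{|t|>1}z^{\val t}|t|^{-1}dt=q^{-1}-c(z).
\end{equation}

In type $G$ the integral is $1+q^{-1}-c(q^{-1})=0$.

In type $(U,\psi)$, a substitution produces the factor $z^{n(y)}$ and reduces us to $t_1=0$, $d=1$. Then the range $|t|>1$ gives \eqref{outer}, the shell $|t|=1$ gives $1-q^{-1}$, the shell $|t|=q^{-1}$ gives $-q^{-1}z$, and the smaller shells give zero. The sum is $-zc(z)$.

In types $T$ and $N$, the claim is a rational identity in the values of $\vartheta$ at uniformizers. So we may assume that $\vartheta$ is complex and integrable on $\oo_E$. Let $j=\max(m-1,0)$. A substitution produces the factor $z^{n(y)-j}$ and reduces us to $\theta=\varpi^j\theta_0$. Now $\vartheta(1-u\theta)=1$ for $u\in\pp$, so the range $|t|>1$ again gives \eqref{outer}.

Give the order $\mathfrak O=\oo+\oo\theta$ volume one, and split its elements $v_1-\theta v_2$ according as $|v_1|\le|v_2|$ or not. By \eqref{homog},
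$$\int_{\mathfrak O}\vartheta=\frac{1-q^{-1}}{1-q^{-1}z}\left(\int_\oo\vartheta(t-\theta)\,dt+q^{-1}\right).$$
Hence the integral over $k$, divided by $c(z)$, is
\begin{equation}\label{order}
\boxed{\ \frac{1-z}{1-q^{-1}}\int_{\mathfrak O}\vartheta\ -\ 1.\ }
\end{equation}
If $m>0$, then $\vartheta$ is non-trivial on $\mathfrak O^\times$. Its integral vanishes, and \eqref{order} is $-1$. If $m=0$, then $\mathfrak O=\oo_E$ and the integral is $\prod_i(1-q_i^{-1})/(1-z_i)$. By \eqref{homog}, $z$ equals $qz_1z_2$, $qz_1$ or $qz_1^2$, according as $E$ is split, an unramified field or a ramified field. Substituting, we find that \eqref{order} is $-z\gamma$.
\end{proof}

\subsection{The other cases: from $Y$ to $X$}
Let $p_0\in R$ be the product, over the $B$-orbits in $Y$, of the denominators of $\gamma$; put $p_0=1$ in types $G$ and $(U,\psi)$. Then $\mu'=p_0(1-z^{-1})c(z)\beta\mu$ has coefficients in $R$. For $\phi$ fixed by $u^-(\pp^r)$, put
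$$\Delta(\phi)=p_0\,\mu(\tau_r\phi)-\mu'(\phi)\in\hat R.$$
By \S\ref{ssstandard}, this is independent of $r$ and is a functional of weight ${}^s\chi$. It involves only the restriction of $\phi$ to $O$, so it is also defined on $\cS(O)$.

On $\cS(Y)$ the functional $\Delta$ vanishes, by Lemma \ref{point} and Fubini's theorem applied to each coefficient. On $\cS(O)$ it therefore factors through $\cS(O\smallsetminus Y)$. No orbit in $\OO\smallsetminus\YY$ belongs to $\mathfrak B$, so Lemma \ref{small} gives a non-zero $p\in R$ with $p\Delta=0$ on $\cS(O)$.

Now let $\phi\in\cS$ be arbitrary, and fix $r$. On vectors fixed by $u^-(\pp^r)$, each coefficient of $p\Delta$ is integration against a single measure. That measure is a finite combination of coefficients of $\mu$ and $\mu'$ and of their averages over compact subsets of $P_\alpha$. So it is carried by $O$ and is locally finite on $X$. Exhaust $O$ by increasing compact open sets $O_j$ stable under $\SL_2(\oo)$. Each $\phi1_{O_j}$ lies in $\cS(O)$ and is fixed by $u^-(\pp^r)$, so dominated convergence gives $p\Delta(\phi)=0$. This proves \eqref{goal}, and with it Theorem \ref{fe}.\qed

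\subsection{Comparison with the original table}\label{sscompare}
This subsection only translates notation. The operator $\Delta^Y_{\tilde\chi}$ of \cite{Sa13} is adjoint to $S_\mu$ for a pure measure $\mu=\mu_{\tilde\chi}$, normalized at an integral point $y_0$. The normalizations on neighbouring orbits are related by $\uparrow$. The Fourier transform $F_{w_\alpha}$ used there is $-z^{-1}T_\alpha^0$ \cite[\S4.3]{Sa13}, so the factor $b^Y_{w_\alpha}$ is the coefficient of $-z^{-1}\sigma_\alpha$.

In type $U$ we get $-z^{-1}c(z)^{-1}$ for raising and $-z^{-1}c(z^{-1})$ for lowering. In the other types, the integrality assumptions of \cite{Sa13} say that $d$, or the discriminant $D(y)=(t_1-t_2)^2$, is a unit at $y_0$. So $n(y_0)=0$, and in type $(U,\psi)$ we get $1$.

The function $D$ is an eigenfunction of weight $-2\alpha$, and its square class determines $E$. In type $T$ this class is constant, and we get $z^{-m}\gamma$. This is $z^{-m}$ if $m>0$. If $m=0$, it is
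$$\frac{(1-q^{-1}z_1^{-1})(1-q^{-1}z_2^{-1})}{(1-z_1)(1-z_2)}\quad\text{or}\quad\frac{1-q^{-1}z^{-1}}{1-q^{-1}z}$$
in the split or non-split case. To identify $z_i$ in the split case, let $b\in B$ fix a point $y'$ of the $i$-th divisor, and let $\delta'$ be the modular character of $(U_{P_\alpha})_{y'}$. Then $b$ scales a local equation of the divisor by $\alpha(b)$, and the volume of $O$ at $y'$ by $|\alpha|\delta^{-1}\delta'(b)$. Comparison with the weight of $\mu$ gives $z_i=e^{\check v_i}(\tilde\chi\nu\delta^{\frac12}\delta'^{-1})$. These are the entries of \cite[Theorem 5.2.1]{Sa13}.

In type $N$, the sets $Y_\zeta$ of \cite{Sa13} are the level sets of $D$ modulo squares. We have $\mu_{{}^s\tilde\chi}/\mu_{\tilde\chi}=\tilde\chi\circ e^{\check\alpha/2}\big(D(y)/D(y_0)\big)$. Evaluating at $y\in Y_\zeta$ with $n(y)=0$ gives
$$b^Y_{w_\alpha}(\tilde\chi,\zeta)=\tilde\chi\circ e^{-\check\alpha/2}\!\left(\frac{D(y)}{D(y_0)}\right)z^{-m}\gamma,$$
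which contains the five formulas of \cite[\S5.8]{Sa13}.

\section{The formula}

We prove the three parts of Theorem \ref{main} in order.

\subsection{The sum over $W_X$}
Let $\mu\in M(\chi_0)$ and $w\in W$. The values of $z$ met along a reduced word for $w$ are of the form $e^{\check\alpha}(\chi_0)$ with $\alpha>0$. Since $\chi_0$ is good, Theorem \ref{fe} applies at each step, and gives
\begin{equation}\label{Tw}
T^0_wS_\mu=S_{\sigma_w\mu},\qquad\sigma_w\mu\in M_{{}^w\mathring X}({}^w\chi_0).
\end{equation}
A measure is determined by its morphism, so $\sigma_w$ does not depend on the word. For $w'\in W_X$, the character ${}^{w'}\chi_0$ also parametrizes $\Sigma$, so it is good and \eqref{Tw} holds for it too. The relation $\sigma_{ww'}=\sigma_w\sigma_{w'}$ is then inherited from the $T_w^0$.

For $x\in A_X^+$, apply Lemma \ref{average} to $S_\mu\phi_x$:
$$\frac{Q}{C(\chi_0)}\,\mu(e_K\phi_x)=\sum_{w\in W}(\sigma_w\mu)(\phi_x).$$
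Since $\phi_x$ is supported in $\mathring X$, only the stabilizer of $\mathring\XX$ contributes. An element of the stabilizer outside $W_X$ has a reduced word whose rightmost letter is of type $G$ for $\mathring\XX$, so its $\sigma_w$ is zero. By \eqref{phix}, the right-hand side is therefore $\sum_{w\in W_X}(\sigma_w\mu)(x)$.

Let $\Omega_\mu$ be the restriction of $QC(\chi_0)^{-1}\mu$ to $\cS^K$. It is a Hecke eigenvector with parameter $\chi_0$, because $S_\mu$ maps $\cS^K$ to spherical vectors of $I(\chi_0^{-1})\otimes\hat F$. The $e_K\phi_x$ span $\cS^K$, and we have just shown that the values of $\Omega_\mu$ on them are given by \eqref{formula}. In particular all its values lie in $R[p^{-1}]$, for one non-zero $p\in R$.

Take for $\mu$ the characters $\xi_0e^{\val}$, where $\xi_0$ runs over the complex characters of $A_X$ which are trivial on the image of $A$. At a point of $A_X^*$ above $\chi\in\Sigma$ they specialize to a basis of $M(\chi)$. The map $A_X^*\to\Sigma$ is finite, so specializing away from the zeros of the denominators proves part (1).

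\begin{remark}
A relation $p\,\mu(\phi)=p'$ in $\hat R$ can be evaluated wherever the series $\mu(\phi)$ converges absolutely. So $\Omega_\mu(x)$ is the rational continuation of $QC(\chi)^{-1}\int_K\mu(xk)\,dk$, with $\mu$ viewed as a $U$-invariant function on $\mathring X$. This is the normalization of \cite[\S4.3]{Sa13}.
\end{remark}

\subsection{The basis}
The spaces $M({}^w\chi_i)$, for $w\in W_X$ and $1\le i\le g$, are spanned by disjoint sets of characters of $A_X$, provided that $\chi=\chi_1$ has trivial stabilizer in $W$. This holds at $\delta^{\frac12}$, hence for generic $\chi\in\Sigma$. Distinct characters remain linearly independent on the semigroup $A_X^+$, which generates $A_X$. Since $\sigma_1=1$, the map $\bigoplus_iM(\chi_i)\to V^K_\eta$ is injective. It remains to show that
$$\dim V^K_\eta\le g\dim M(\chi).$$

We use Kato's theorem on the bijectivity of the Poisson transform \cite{Ka}, in its dual form: if $\chi$ has trivial stabilizer and $e^{\check\alpha}(\chi)\neq q$ for all $\alpha>0$, then the natural map
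$$C_c(G/K)\otimes_{\mathcal H(G,K)}\CC_\eta\to I(\chi)$$
is an isomorphism. So for generic $\chi\in\Sigma$,
$$V_\eta^K=\Hom_G(I(\chi),V)=\Hom_G(\cS,I(\chi^{-1})),$$
which is the space of functionals of weight $\chi$ on $\cS$. Filter $X$ by $\BB$-orbits. By Lemma \ref{small}, applied to the $R$-module $\CC$ at a generic point, only the orbits in $\mathfrak B$ contribute. Thus
$$\dim V_\eta^K\le\sum_{\YY\in\mathfrak B}\dim M_Y(\chi).$$

For each $\YY\in\mathfrak B$, choose a shortest $w_Y\in W$ which carries $\YY$ to $\mathring\XX$. Every letter of a reduced word for $w_Y$ moves the orbit, and so is of type $U$. By \eqref{up}, $M_Y(\chi)\simeq M({}^{w_Y}\chi)$. This space is zero unless ${}^{w_Y}\chi\in\Sigma$, and then it has the dimension of $M(\chi)$.

Suppose that ${}^{w_Y}\chi$ and ${}^{w_{Y'}}\chi$ are $W_X$-conjugate. Then $w_{Y'}\in W_Xw_Y$, because $\chi$ has trivial stabilizer, and so $\YY=\YY'$. Hence at most $g$ orbits contribute, which is the required bound. The excluded $\chi$ lie in a proper closed subset of $\Sigma$, and $\Sigma\to A^*/W$ is finite. This proves part (2).

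\subsection{The support}
Let $0\neq\Omega\in V_\eta^K$, and let $\chi\in A^*$ lie above $\eta$. By Bernstein's presentation \cite{HKP}, the operators $\delta^{\frac12}(a)e_Ja$, for antidominant $a\in A$, extend to an action of $\CC[A/A_0]$ on $V^J$, whose $W$-invariants act on $V^K$ through the Satake isomorphism. So $\Omega$ generates a finite-dimensional module with weights in $W\chi$.

If $f\in V^J$ and $a$ is antidominant, then $af$ is $B_0$-invariant, and \eqref{phix} gives
$$(e_Jaf)(x)=f(xa),\qquad x\in A_X^+.$$
The restriction of our module to $A_X^+$ is non-zero by Axiom \ref{axK}. It therefore contains a function $f\neq0$ such that, for some $w\in W$, we have $f(xa)={}^w\chi\delta^{-\frac12}(a)f(x)$ for all antidominant $a$. Every element of $\ker(A\to A_X)$ is a quotient of two antidominant elements, so ${}^w\chi\delta^{-\frac12}$ is trivial on that kernel. Hence ${}^w\chi\in\Sigma$. This proves part (3).\qed

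\end{document}
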